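\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On Balanced Vertex-Coloring Games: A Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider a random graph whose vertices are revealed $r$ at a time. In the
  vertex Achlioptas game, a player keeps one vertex from each batch and tries
  to avoid a fixed graph $F$ among the vertices she keeps. In the vertex
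  balanced Ramsey game, she gives the vertices of each batch $r$ different
  colors and has to avoid $F$ in every color. Gugelmann and Sp\"ohel proved
  that the two games have the same threshold for all $F$ and $r$, by
  determining both thresholds. We give a short proof that computes neither.
  Contracting each batch to a single vertex turns any Achlioptas strategy for
  edge probability $1-(1-p)^r$ into an equally successful coloring strategy
  for edge probability $p$. In an appendix we also give a short derivation of
  the explicit threshold formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The balanced Ramsey game}
Suppose that the edges of a random graph arrive in batches of size $r$, and
that a player, called Painter, has to color each batch on arrival, using each
of $r$ colors once. She loses when a monochromatic copy of a given graph $F$
appears. Marciniszyn, Mitsche and Stojakovi\'c~\cite{MMS} introduced this
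\emph{balanced Ramsey game} and found its typical duration for cycles and two
colors. Prakash, Sp\"ohel and Thomas~\cite{PST} treated a larger class of
graphs and any number of colors.

\subsection{The Achlioptas game}
If only one of the colors counts, the player's task is just to pick one edge
from each batch. This is the \emph{Achlioptas game}. Its threshold was found
by Krivelevich, Loh and Sudakov~\cite{KLS} for several families of graphs, and
by M\"utze, Sp\"ohel and Thomas~\cite{MST} in general. Answering a question
from~\cite{KSS}, Gugelmann and Sp\"ohel~\cite{GS} exhibited non-forests for
which the two games have different thresholds. Their main result, which is the
subject of this note, is that no such difference arises when vertices are
presented instead of edges.

\subsection{Vertex analogues}
Let $r\geq 2$ and $n=r\ell$, and split the vertex set of $G(n,p)$ into the
\emph{$r$-sets} $R_i=\{v_{i,c}: c\in\Z_r\}$, $1\leq i\leq \ell$. In step $i$
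the player learns the edges inside $R_i$ and those between $R_i$ and the
earlier $r$-sets. In the \emph{vertex Achlioptas game} she then keeps one
vertex of $R_i$, and she wins if the $\ell$ kept vertices span no copy of $F$.
In the \emph{vertex balanced Ramsey game} she colors $R_i$ bijectively with
the colors in $\Z_r$, and she wins if no color class spans a copy of~$F$.

We write $a(p)$ and $b(p)$ for the optimal winning probabilities in the vertex
Achlioptas game and the vertex balanced Ramsey game, respectively, suppressing
$F$, $r$ and $n$. A function $p_0=p_0(n)$ is a \emph{threshold} for one of the
games if the optimal winning probability tends to $1$ whenever $p\ll p_0$ and
to $0$ whenever $p\gg p_0$.\footnote{Here $f\ll g$ and $g\gg f$ both mean that
$f/g\to0$ as $n\to\infty$. We abbreviate `with probability tending to $1$' to
a.a.s., and $\{1,\dots,k\}$ to $[k]$.} Thresholds are unique up to constant
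factors. We assume throughout that $F$ has an edge, since otherwise both games
are lost for all $p$ once $\ell\geq v(F)$.

\begin{theorem}[Main result]\label{thm:main}
  For every graph $F$ and every $r\geq 2$, the vertex balanced Ramsey game and
  the vertex Achlioptas game have a common threshold. Moreover, for all $n$
  divisible by $r$ and all $p\in[0,1]$,
  \begin{equation}\label{eq:sandwich}
    a\bigl(1-(1-p)^r\bigr)\;\leq\; b(p)\;\leq\; a(p).
  \end{equation}
\end{theorem}

The first assertion is \cite[Theorem~2]{GS}; special cases were obtained
earlier in~\cite{PST}. The proof in~\cite{GS} carries the general threshold
formula of~\cite{MST} over to the vertex setting. It then matches this formula
with a coloring strategy, whose analysis needs a tie-breaking rule and an
inductive construction of witness graphs of bounded size.

We prove \eqref{eq:sandwich} directly, by letting Painter simulate an
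Achlioptas strategy about which we need to know nothing. One ingredient comes
from~\cite{GS}. There, too, Painter considers only $r$ colorings of each
$r$-set, no two of which agree on any vertex, and the analysis uses that these
colorings involve disjoint sets of edges. Our observation is that, once the
$r$-sets are contracted, a choice among these colorings is exactly a move in
an Achlioptas game.

\subsection{Organization of this paper}
In Section~\ref{sec:achlioptas} we restate the vertex Achlioptas game and
prove the inequality that guarantees the existence of its threshold.
Section~\ref{sec:balanced} contains the simulation and completes the proof of
Theorem~\ref{thm:main}. The proof in~\cite{GS} also yields the value of the
common threshold. We recover this value in the Appendix, which is not needed
for Theorem~\ref{thm:main}. No outside results are used beyond elementary
probability.

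\section{On the vertex Achlioptas game}\label{sec:achlioptas}

All that matters about a new vertex in the Achlioptas game is its neighborhood
among the vertices kept so far. This suggests the following definition.

\begin{definition}[Offer game]
  The \emph{offer game} with parameter $p$ builds a graph on $[\ell]$ in
  $\ell$ steps. In step $i$ the player is shown $r$ \emph{offers}
  $A_{i,s}\subseteq[i-1]$, $s\in\Z_r$. Conditional on the earlier steps, the
  $r(i-1)$ events $j\in A_{i,s}$ are independent and have probability $p$
  each. She accepts one offer, and vertex $i$ is joined to its elements. She
  wins if the final graph is $F$-free.
\end{definition}

For a graph $G$ on $[i-1]$, let $G+A$ be obtained by adding the vertex $i$
with neighborhood $A$. For graphs on $[\ell]$, put $V(G):=1$ if $G$ is
$F$-free and $V(G):=0$ otherwise. For graphs on $[i-1]$, where $i\leq\ell$,
put
\begin{equation}\label{eq:value}
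  V(G):=\E\Bigl[\max_{s\in\Z_r}V(G+A_{i,s})\Bigr].
\end{equation}
By backward induction, $V(G)$ is the optimal winning probability from position
$G$. The same induction applies if the player sees further information, such
as coin flips or irrelevant edges, provided that the offers of each step have
the stated distribution conditional on everything seen in earlier steps.

The vertex Achlioptas game is an offer game with parameter $p$: let $A_{i,s}$
be the set of all $j<i$ such that $v_{i,s}$ is adjacent to the vertex kept in
step $j$. Thus $a(p)$ is the value of $V$ at the graph without vertices. In
particular, \eqref{eq:value} shows that $a(p)$ is continuous in $p$.

The next lemma is a version of the multi-round argument of Bollob\'as and
Thomason~\cite{BT}. For its use in online edge-coloring games see
\cite[Lemma~2.1]{MSS}.

\begin{lemma}\label{lem:amplify}
  If $k\geq1$ is an integer and $0\leq kp\leq q\leq 1$, then
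  $a(q)\leq a(p)^k$.
\end{lemma}

\begin{proof}
  As $1-(1-p)^k\leq kp\leq q$, we can generate the offers $A_{i,s}$ with
  parameter $q$ together with subsets $A^h_{i,s}\subseteq A_{i,s}$,
  $h\in[k]$, that form $k$ independent families of offers with parameter $p$.
  Fix any strategy for the game with parameter $q$. Applying its first $i$
  choices to the $h$th family produces a subgraph $G^h_i$ of the player's
  graph. Let $V$ refer to the parameter $p$. Conditional on the first $i-1$
  steps, independence of the families gives
  \[
    \E\Bigl[\prod_{h=1}^kV(G^h_i)\Bigr]
    \leq\E\Bigl[\prod_{h=1}^k\max_sV(G^h_{i-1}+A^h_{i,s})\Bigr]
    =\prod_{h=1}^kV(G^h_{i-1}).
  \]
  Hence $\prod_hV(G^h_\ell)$ has expectation at most $a(p)^k$. This product
  equals $1$ whenever the player wins.
\end{proof}

\section{A matching strategy for the vertex balanced Ramsey game}
\label{sec:balanced}

Theorem~\ref{thm:main} rests on the following statement.

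\begin{lemma}\label{lem:contract}
  For $q:=1-(1-p)^r$ we have $b(p)\geq a(q)$.
\end{lemma}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  When Painter wins, she has in particular won the Achlioptas game in which
  the vertices of color $0$ are kept. So $b(p)\leq a(p)$, and with
  Lemma~\ref{lem:contract} we obtain \eqref{eq:sandwich}.

  For $\ell\geq v(F)$ we have $a(0)=1$ and $a(1)=0$, so by continuity there is
  a $p_0=p_0(n)\in(0,1)$ with $a(p_0)=1/2$. Let $k\geq1$ be an integer. If
  $p\geq kp_0$, then Lemma~\ref{lem:amplify} yields
  \[
    b(p)\leq a(p)\leq 2^{-k}.
  \]
  If $p\leq p_0/(rk)$, then $q:=1-(1-p)^r\leq rp$ satisfies $kq\leq p_0$. Now
  Lemma~\ref{lem:amplify} yields $1/2\leq a(q)^k$, and so
  \[
    a(p)\geq b(p)\geq a(q)\geq 2^{-1/k}.
  \]
  Since $k$ is arbitrary, $p_0$ is a threshold for both games.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
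  Painter uses only the $r$ cyclic colorings of each $r$-set: \emph{shift}
  $s\in\Z_r$ gives the vertex $v_{i,c}$ the color $c+s$. She keeps track of
  the \emph{contracted graph} on $[\ell]$, in which $i$ and $j$ are adjacent
  if some edge between $R_i$ and $R_j$ has both ends of the same color. A
  color class has just one vertex in each $r$-set, so the graph it spans is
  isomorphic to a subgraph of the contracted graph. Hence Painter wins if the
  contracted graph is $F$-free.

  In step $i$, let $A_{i,s}$ be the set of all $j<i$ such that shift $s$ would
  create a monochromatic edge between $R_i$ and $R_j$. Thus playing shift $s$
  joins $i$ to $A_{i,s}$ in the contracted graph. For $j<i$, each of the $r^2$
  vertex pairs between $R_i$ and $R_j$ becomes monochromatic under exactly one
  shift, and each shift makes exactly $r$ of these pairs monochromatic. So the
  event $j\in A_{i,s}$ says that one of $r$ specified pairs is an edge, and
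  different choices of $(j,s)$ specify disjoint sets of pairs. None of these
  pairs was revealed before step $i$. Conditional on the earlier steps, the
  events $j\in A_{i,s}$ are therefore independent and have probability $q$
  each.

  In other words, the contracted graph is built by an offer game with
  parameter $q$. Playing this game optimally, Painter keeps the contracted
  graph $F$-free with probability $a(q)$.
\end{proof}

\begin{remark}
  We never used that $F$ is fixed. Theorem~\ref{thm:main} and its proof remain
  valid if $F$ depends on $n$, as long as $v(F)\leq n/r$. For example, $F$ may
  be a cycle through all $n/r$ vertices of a color class.
\end{remark}

\section{Appendix}

\subsection{The explicit threshold}

Let $F$ and $r$ be fixed, and put $f:=v(F)$. An \emph{ordering} $\pi$ of $F$
identifies $V(F)$ with $[f]$, where we think of vertex $1$ as arriving first.
For $S\subseteq[f]$, let $e(S)$ be the number of edges of $F$ inside $S$, and
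let $d_k(S)$ be the number of neighbors of $k$ in $S$. We write $S+k$ for
$S\cup\{k\}$.

Given an ordering, a \emph{system with top $k$} consists of a set
$U\subseteq[f]$ with $\max U=k$ and sets $S_j\subseteq U$, $j\in U$, such that
$\max S_j=j$ and $S_k=U$. Its coefficients are
\[
  c_k:=r,\qquad
  c_i:=(r-1)\sum_{j\in U:\;j>i,\;i\in S_j}c_j\quad(i\in U,\ i<k).
\]
We put $e^*:=\sum_{j\in U}c_je(S_j)$ and $v^*:=1+\sum_{j\in U}c_j(|S_j|-1)$,
and define
\begin{equation}\label{eq:mrstar}
  m^{r*}(F):=\min_\pi\;\max_{\text{systems}}\;\frac{e^*}{v^*}\;>\;0 .
\end{equation}
This is the parameter of \cite[Section~2]{GS}. We have reversed the numbering
of the vertices and allowed only induced subgraphs. The latter does not affect
the maximum, because the coefficients depend only on vertex sets.

\begin{theorem}[\cite{GS}]\label{thm:formula}
  The common threshold of the two vertex games is $n^{-1/m^{r*}(F)}$.
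\end{theorem}

By Theorem~\ref{thm:main} it suffices to prove this for the offer game. Several
ideas below are taken from~\cite{MST,GS}: a recursion for the exponents of
subgraph counts, the rule of choosing the least dangerous option, the
multi-round second moment method, and an exchange argument with unions and
intersections. Recursively defined vertex weights also appear in~\cite{MRS}.
The difference is that we construct no witness graphs. A stopping time
replaces them in the lower bound, and a probability distribution on partial
copies of $F$ replaces them in the upper bound.

Let $\theta:=1/m^{r*}(F)$. For each ordering $\pi$, we define $\mu=\mu^\pi$
and $\beta_k=\beta^\pi_k$ by $\mu(\emptyset):=0$ and, for $k=1,\dots,f$ in
turn,
\begin{align}
  \beta_k&:=\min_{S\subseteq[k-1]}\bigl(\mu(S)-\theta d_k(S)\bigr),
    \label{eq:beta}\\
  \mu(S+k)&:=\mu(S)-\theta d_k(S)+1+(r-1)\beta_k
    \qquad(S\subseteq[k-1]).\label{eq:mu}
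\end{align}
It follows that
\begin{equation}\label{eq:minmu}
  \min\{\mu(S):\max S=k\}=1+r\beta_k .
\end{equation}
The only property of $\theta$ that we need is the following, which is proved
in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:root}
  We have $\max_\pi\min_{k\in[f]}(1+r\beta^\pi_k)=0$.
\end{lemma}

We may assume that $p>0$, and we define $N\geq1$ by $p=N^{-\theta}$. Then
$p\ll n^{-\theta}$ means $N\gg\ell$, and $p\gg n^{-\theta}$ means $N\ll\ell$.
A \emph{$(\pi,k)$-copy} is an increasing map $\phi$ from $[k]$ to the vertex
set of the player's current graph that sends every edge of $F$ inside $[k]$ to
an edge. The player loses exactly if a $(\pi,f)$-copy appears for some $\pi$.

\subsection{Lower bound for the Achlioptas game}

We show that the player can a.a.s.\ win if $N\gg\ell$. Say that an offer
\emph{closes} $(\pi,k)$ if accepting it would create a new $(\pi,k)$-copy. The
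\emph{safety} of an offer is the minimum of $\beta_k^\pi$ over the pairs it
closes (every offer closes $(\pi,1)$). The player always accepts an offer of
maximum safety, breaking ties arbitrarily.

For nonempty $S\subseteq[f]$, let $\cX^\pi_S$ be the set of restrictions to
$S$ of the $(\pi,\max S)$-copies. Let $\cX^\pi_\emptyset$ consist of the empty
map. Call a position \emph{tame} if
\[
  |\cX^\pi_S|<N^{\mu^\pi(S)}\qquad\text{for all $\pi$ and all $S\neq\emptyset$}.
\]
The initial position is tame. Tame positions are $F$-free: a $(\pi,f)$-copy
makes every $\cX^\pi_S$ nonempty, whereas by Lemma~\ref{lem:root} and
\eqref{eq:minmu} some $S\neq\emptyset$ has $\mu^\pi(S)\leq0$.

Consider step $i$, starting from a tame position. Fix $\pi$ and $k$, and drop
$\pi$ from the notation. For $S\subseteq[k-1]$ and an offer $A$, let $Y_S(A)$
count the maps in $\cX_S$ that send all neighbors of $k$ in $S$ into $A$. Then
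\[
  \E[Y_S(A)]=|\cX_S|\,p^{d_k(S)}\leq N^{\mu(S)-\theta d_k(S)}.
\]
If $A$ closes $(\pi,k)$, then $Y_S(A)\geq1$ for every $S\subseteq[k-1]$. By
\eqref{eq:beta} this has probability at most $N^{\beta_k}$. A union bound over
all pairs $(\pi,k)$ shows that, for every real $x$, an offer has safety at
most $x$ with probability at most $CN^x$, where $C:=f\cdot f!$.

If the player accepts $A_{i,s}$, then $\cX_{S+k}$ gains at most $Y_S(A_{i,s})$
elements. It gains none unless $A_{i,s}$ closes $(\pi,k)$, and in that case
her rule implies that each of the other $r-1$ offers has safety at most
$\beta_k$. The offers are independent, so summing over $s$ bounds the expected
gain by
\[
  r\cdot N^{\mu(S)-\theta d_k(S)}\cdot\bigl(CN^{\beta_k}\bigr)^{r-1}
  \stackrel{\eqref{eq:mu}}{=}rC^{r-1}N^{\mu(S+k)-1}.
\]

Stop the game at the first position that is not tame, or after step $\ell$ if
there is none. For every $\pi$ and every $S\neq\emptyset$, the stopped value
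of $|\cX^\pi_S|$ has expectation $O(\ell N^{\mu^\pi(S)-1})$. By Markov's
inequality it reaches $N^{\mu^\pi(S)}$ with probability $O(\ell/N)=o(1)$.
There are only constantly many pairs $(\pi,S)$, so a.a.s.\ all positions are
tame and the player wins. \qed

\subsection{Upper bound for the Achlioptas game}

We show that every strategy a.a.s.\ loses if $N\ll\ell$. By
Lemma~\ref{lem:root} we can fix an ordering $\pi$ with $1+r\beta_k\geq0$ for
all $k$. Let the \emph{phases} $I_1,\dots,I_f$ be consecutive intervals of
$M:=\lfloor\ell/f\rfloor\gg N$ steps each. A \emph{$k$-copy} is a
$(\pi,k)$-copy $\phi$ with $\phi(j)\in I_j$ for all $j\in[k]$. Fix
$\epsilon>0$. Implicit constants may depend on $F$, $r$ and $\epsilon$, and
$n$ is assumed to be large.

We claim that for $0\leq k\leq f$ the following holds after phase $k$, with
probability at least $1-k\epsilon$. \emph{There is a probability distribution
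$\nu$ on the $k$-copies such that, for each $S\subseteq[k]$, the probability
$Q(S)$ that two independent samples from $\nu$ agree exactly on $S$ satisfies}
\begin{equation}\label{eq:overlap}
  Q(S)=O\bigl(N^{-\mu(S)}\bigr).
\end{equation}
For $k=f$ this implies that a copy of $F$ exists. As $\epsilon$ is arbitrary,
the claim therefore suffices.

We use induction on $k$, starting for $k=0$ with the point mass on the empty
map. Condition on an outcome of the first $k-1$ phases for which a
distribution $\nu$ on the $(k-1)$-copies satisfies \eqref{eq:overlap}. Let
$\Gamma$ be the set of neighbors of $k$ in $[k-1]$. For an offer $A$ of phase
$k$, put
\[
  y(\phi,A):=p^{-|\Gamma|}\,\ind{\phi(\Gamma)\subseteq A},\qquad
  Y(A):=\sum_\phi\nu(\phi)\,y(\phi,A).
\]
Both variables have mean $1$. If $\phi$ and $\phi'$ agree exactly on $S$, then
$|\phi(\Gamma)\cap\phi'(\Gamma)|=d_k(S)$ because the phases are disjoint, and
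hence $\E[y(\phi,A)y(\phi',A)]=N^{\theta d_k(S)}$. By \eqref{eq:overlap} and
\eqref{eq:beta},
\[
  \sigma:=\E[Y(A)^2]=\sum_{S\subseteq[k-1]}Q(S)N^{\theta d_k(S)}
  =O\bigl(N^{-\beta_k}\bigr).
\]
For $i\in I_k$ and $s\in\Z_r$, define
\[
  w_s(\phi,i):=\frac{\nu(\phi)}{M}\,y(\phi,A_{i,s})\prod_{t\neq s}Y(A_{i,t}),
\]
and let $w(\phi,i):=w_s(\phi,i)$ for the index $s$ that the player chooses in
step $i$. If $w(\phi,i)>0$, then extending $\phi$ by $k\mapsto i$ gives a
$k$-copy. So $w$ is a weighting of the $k$-copies. Its total weight
\[
  Z=\frac1M\sum_{i\in I_k}\prod_{t\in\Z_r}Y(A_{i,t})
\]
does not depend on the player's choices. We have $\E[Z]=1$ and, since
$-r\beta_k\leq1$,
\[
  \Var[Z]\leq\sigma^r/M=O(N/M)=o(1).
\]
By Chebyshev's inequality, $Z\geq1/2$ with probability at least
$1-\epsilon/2$.

For $T\subseteq[k]$, let $W(T)$ be the sum of $w(\phi,i)w(\phi',i')$ over the
ordered pairs of $k$-copies that agree exactly on $T$. Let $S\subseteq[k-1]$.
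The pairs contributing to $W(S)$ have $i\neq i'$. We use $w\leq\sum_sw_s$,
the independence of the offers of different steps, and
$\E[w_s(\phi,i)]=\nu(\phi)/M$ to obtain
\[
  \E[W(S)]\leq r^2Q(S)=O\bigl(N^{-\mu(S)}\bigr).
\]
The pairs contributing to $W(S+k)$ have $i=i'$. Here we use
$w(\phi,i)w(\phi',i)\leq\sum_sw_s(\phi,i)w_s(\phi',i)$, together with
$M\geq N$ and \eqref{eq:mu}, to obtain
\[
  \E[W(S+k)]\leq\frac rM\,Q(S)\,N^{\theta d_k(S)}\,\sigma^{r-1}
  =O\bigl(N^{-\mu(S+k)}\bigr).
\]
By Markov's inequality, with probability at least $1-\epsilon/2$ we have
$W(T)=O(N^{-\mu(T)})$ for all $T\subseteq[k]$. If in addition $Z\geq1/2$, then
$w/Z$ is a probability distribution on the $k$-copies whose agreement
probabilities $W(T)/Z^2$ satisfy \eqref{eq:overlap}. This completes the
induction. \qed

\subsection{Proof of the technical lemma}\label{sec:technical}

To finish the proof of Theorem~\ref{thm:formula}, we relate the recursion
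\eqref{eq:beta}--\eqref{eq:mu} to the formula \eqref{eq:mrstar}.

\begin{proof}[Proof of Lemma~\ref{lem:root}]
  Fix an ordering. Iterating \eqref{eq:mu} gives
  \begin{equation}\label{eq:unrolled}
    \mu(S)=|S|-\theta e(S)+(r-1)\sum_{i\in S}\beta_i .
  \end{equation}
  Call a set $S$ with $\max S=j$ \emph{tight} if it attains the minimum
  $1+r\beta_j$ in \eqref{eq:minmu}. By \eqref{eq:unrolled}, every $S$ with
  $\max S=j$ satisfies
  \[
    |S|-1-\theta e(S)+(r-1)\sum_{i\in S,\;i<j}\beta_i\;\geq\;\beta_j,
  \]
  with equality if $S$ is tight. Given a system with top $k$, apply this to
  $S_j$, multiply by $c_j$ and sum over $j\in U$. By the definition of the
  coefficients, each $\beta_i$ with $i\in U$, $i<k$, then occurs $c_i$ times
  on both sides. What remains is
  \[
    v^*-\theta e^*\geq1+r\beta_k,
  \]
  with equality if all the sets $S_j$ are tight.

  A system of tight sets exists for every top $k$. Take a tight set $U=S_k$
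  with $\max U=k$, and for each $j\in U$ with $j<k$ take a tight set $T$ with
  $\max T=j$. Since $e(U\cup T)+e(U\cap T)\geq e(U)+e(T)$, equation
  \eqref{eq:unrolled} gives
  \[
    \mu(U\cup T)+\mu(U\cap T)\leq\mu(U)+\mu(T).
  \]
  As $U$ is tight and $\max(U\cup T)=k$, we have $\mu(U\cup T)\geq\mu(U)$.
  Hence $\mu(U\cap T)\leq\mu(T)$, and $S_j:=U\cap T$ is a tight subset of $U$
  with maximum $j$.

  We conclude that $\min_k(1+r\beta_k)$ equals the minimum of
  $v^*-\theta e^*$ over all systems. As $v^*>0$ and $\theta=1/m^{r*}(F)$, this
  minimum is at most $0$ for every ordering, and it is equal to $0$ for an
  ordering that attains the minimum in~\eqref{eq:mrstar}.
\end{proof}

\end{document}
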